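\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Cpx}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{Harmonic maps of least index from spheres to complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the harmonic maps from round spheres to complex projective spaces that have the smallest possible Morse index. For $n\geq 3$, a non-constant harmonic map $\Sph^n\to\CP^m$ has index $n+1$ if and only if $n=2m+1$ and it is the Hopf fibration, up to an isometry of the domain and a projective transformation of the target.
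\end{abstract}
\maketitle

\section{Introduction}
This note concerns harmonic maps out of the round sphere whose Morse index is as small as possible. The target will be a complex projective space, which includes the case of the two-sphere. Xin \cite{Xin} proved that, for $n\geq 3$, every non-constant harmonic map with domain $\Sph^n$ is unstable, and El Soufi \cite{ElSoufi} showed that its index is at least $n+1$. The reason is that precomposing with the conformal dilations of $\Sph^n$ lowers the energy.

El Soufi's bound is attained, for instance by the identity map of $\Sph^n$ and by the Hopf map $\Sph^3\to\Sph^2$; see \cite{Urakawa, LO} for the latter. The problem of finding all maps that attain it arises in regularity theory, because the cones over these maps are the isolated singularities one expects to survive perturbation. See Li \cite{Li}, who proves such a statement for another class of targets, and Gutwein--Langlais \cite{GL}. Rivi\`ere \cite{Riviere} proved a rigidity theorem for maps $\Sph^3\to\Sph^2$. As far as we know, the problem has remained open for every $n\geq4$, even when the target is $\Sph^2$. We solve it for all complex projective targets and in all dimensions.

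Let $\pi:\Sph^{2m+1}\to\CP^m$ denote the Hopf fibration, and give $\CP^m$ the Fubini--Study metric. We prove the following.

\begin{thm}\label{MainThm}
For $n\geq 3$ and $m\geq 1$, let $u:\Sph^n\to\CP^m$ be a smooth harmonic map. Exactly one of the following occurs:
\begin{enumerate}
\item $u$ is constant and has Morse index zero;
\item $n=2m+1$ and $u=A\circ\pi\circ O$, where $O$ is an isometry of $\Sph^n$ and $A\in \mathrm{PGL}(m+1,\Cpx)$;
\item $u$ has Morse index at least $n+2$.
\end{enumerate}
Moreover, every map of the form in Case (2) is harmonic and has Morse index exactly $n+1$.
\end{thm}

\begin{rem}
We prove the theorem for every K\"ahler metric on $\CP^m$ with positive Calabi curvature, a condition recalled in Section \ref{CurvSec}. This covers all K\"ahler metrics $C^2$-close to the Fubini--Study metric and, when $m=1$, all metrics of positive Gauss curvature.

The rigidity does not extend to all Hermitian symmetric targets. The real form $\Sph^n$ of the $n$-dimensional complex quadric is totally geodesic and stable for area \cite{Takeuchi}. Its inclusion therefore has the same index as the identity map of $\Sph^n$, namely $n+1$.
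\end{rem}

For maps to the two-sphere the result takes the following form.

\begin{cor}\label{SphereCor}
Give $\Sph^2$ any metric of positive curvature and let $u:\Sph^n\to\Sph^2$ be a non-constant harmonic map. If $n\geq 4$, then $\Ind(u)\geq n+2$. If $n=3$, then $\Ind(u)=4$ precisely when $u$ is the Hopf map, up to an isometry of $\Sph^3$ and a conformal diffeomorphism of $\Sph^2$.
\end{cor}

Rivi\`ere's theorem says that a harmonic map from $\Sph^3$ to the round $\Sph^2$ of index at most four is, after an isometry, the Hopf map followed by a holomorphic self-map of $\CP^1$. Proposition \ref{IndexProp} below shows that such a composition has index $4d$, where $d$ is the degree of the holomorphic map. For the related problem of classifying energy minimizing tangent maps into $\CP^m$ in low dimensions, see the recent work of Gianocca--Guerra--Ziener \cite{GGZ}.

The proof of Theorem \ref{MainThm} follows the strategy that Bernstein--Ketover \cite{BK} used for orientable minimal submanifolds of codimension two. They rotate the conformal eigensections by the parallel complex structure of the normal bundle, average the second variation, and extract a complex structure on $\Real^{n+1}$ from the case of equality. Here the rotation is supplied by the target. The average then acquires a curvature term with a favorable sign, and the vanishing of this term is what makes the resulting complex structure orthogonal; cf. \cite{Riviere} in dimension three. Averaging arguments of this kind go back to Lawson--Simons \cite{LS}. The tensor $\sigma_u$ that appears in the curvature term is familiar from work on stable harmonic maps into $\CP^m$ \cite{BBBR, Chen}.

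It then remains to decide which holomorphic examples have least index, a question whose analog is left open in \cite{BK}. We do this in Section \ref{IndexSec} by differentiating homogeneous Jacobi fields on the cone, which is similar in spirit to the Liouville theorem for K\"ahler cones in \cite{HS}. We do not treat maps with singularities, and we do not know whether index $n+2$ occurs.

\section{Background}
We fix notation and recall some standard formulas.

\subsection{The Calabi curvature of the target}\label{CurvSec}
Let $h$ be a K\"ahler metric on $\CP^m$ with complex structure $J$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We regard each real tangent space $T$ as a complex vector space on which $i$ acts by $J$. All tensor products are over $\Cpx$. The Hermitian product
$$
(X,Y)=h(X,Y)+i\,h(X,JY)
$$
is complex linear in $X$. Set
$$
\Theta(X,Y)=\tfrac12\left(R(X,Y)+JR(X,JY)\right).
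$$
By the K\"ahler symmetries and the first Bianchi identity, $\Theta(X,Y)Z$ is complex bilinear and symmetric in $X$ and $Z$, and is conjugate linear in $Y$. In addition, $\Theta(Y,X)$ is the adjoint of $\Theta(X,Y)$ and
\begin{equation}\label{RTheta}
R(X,Y)=\Theta(X,Y)-\Theta(Y,X).
\end{equation}
It follows that
$$
\cC(X\otimes Z,Y\otimes W)=(\Theta(X,Y)Z,W)
$$
defines a Hermitian form on $T\otimes T$ which depends only on the symmetric parts of its arguments. This is the form studied by Calabi--Vesentini \cite{CV}.

We say $h$ has \emph{positive Calabi curvature} if $\cC$ is positive definite on symmetric tensors at every point. In that case $\cC$ is non-negative on all of $T\otimes T$. For the Fubini--Study metric of holomorphic sectional curvature four,
$$
\Theta(X,Y)Z=(X,Y)Z+(Z,Y)X,
$$
so $\cC(\sigma,\sigma)=2|\sigma|^2$ for symmetric $\sigma$. When $m=1$ one has $\cC(\sigma,\sigma)=\frac K2|\sigma|^2$, where $K$ is the Gauss curvature. From now on $h$ is any K\"ahler metric on $\CP^m$ with positive Calabi curvature.

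\subsection{Stability operator of a harmonic map}
Let $u$ be a harmonic map into $(\CP^m,h)$. Let $e_i$ be a local orthonormal frame on the domain and write $u_i=du(e_i)$. The stability operator acts on sections of $u^*T\CP^m$ by
\begin{equation}\label{Jacobi}
\cL_uW=\Delta W+\sum_iR(W,u_i)u_i
=\Delta W+\sum_i\Theta(u_i,u_i)W-\sum_i\Theta(u_i,W)u_i,
\end{equation}
where the second equality uses \eqref{RTheta}. The last sum is conjugate linear in $W$. It depends on $du$ only through the symmetric tensor
$$
\sigma_u=\sum_i u_i\otimes u_i,
$$
which is independent of the frame. In particular, $\cL_u$ is complex linear when $\sigma_u=0$. This is the case for holomorphic maps from K\"ahler manifolds.

Now suppose the domain is $\Sph^n$. The second variation of energy is
\begin{equation}\label{SecondVar}
\begin{aligned}
Q_u[W]&=-\int_{\Sph^n}h(\cL_uW,W)\\
&=\int_{\Sph^n}|\nabla W|^2-\sum_i(\Theta(u_i,u_i)W,W)+\mathrm{Re}\,\cC(\sigma_u,W\otimes W).
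\end{aligned}
\end{equation}
The \emph{Morse index}, $\Ind(u)$, is the number of negative eigenvalues of $-\cL_u$, counted with real multiplicity. We write $\|\cdot\|$ for the $L^2$ norm on $\Sph^n$.

The \emph{cone} over $u$ is the map $U(x)=u(x/|x|)$ on $\Real^{n+1}\setminus\{0\}$. It is harmonic exactly when $u$ is. Given a section $W$ of $u^*T\CP^m$ and $\gamma\in\Real$, let $W_\gamma(x)=|x|^\gamma W(x/|x|)$. In polar coordinates one finds that, along $\Sph^n$,
\begin{equation}\label{Cone}
\cL_UW_\gamma=\cL_uW+\gamma(\gamma+n-1)W.
\end{equation}

For $V\in\Real^{n+1}$, translation invariance gives $\cL_U(dU(V))=0$. The section $dU(V)$ is homogeneous of degree $-1$. It restricts on $\Sph^n$ to $du(V^\top)$, where $V^\top$ is the tangential part of $V$. Hence, by \eqref{Cone},
\begin{equation}\label{Conformal}
-\cL_u\,du(V^\top)=-(n-2)\,du(V^\top).
\end{equation}
If $V\neq0$ and $du(V^\top)$ vanishes identically, then $u$ is constant along each meridian joining $-V/|V|$ to $V/|V|$, and so $u$ is constant. For non-constant $u$, the sections in \eqref{Conformal} therefore form a real vector space $\mathcal T$ of dimension $n+1$. When $n\geq 3$ this is El Soufi's bound.

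\section{Proof of Theorem \ref{MainThm}}
The proof compares $Q_u$ on $\mathcal T$ and on $J\mathcal T$.

We begin with an identity. As $J$ is parallel, replacing $W$ by $JW$ leaves the first two terms in \eqref{SecondVar} unchanged, while it reverses the sign of the third. Thus,
\begin{equation}\label{Rotate}
Q_u[JW]=Q_u[W]-2\int_{\Sph^n}\mathrm{Re}\,\cC(\sigma_u,W\otimes W).
\end{equation}
Let $E_1,\ldots,E_{n+1}$ be an orthonormal basis of $\Real^{n+1}$ and put $W^a=du(E_a^\top)$. At any point we may compute with a basis made of the position vector and a tangent frame, which gives
$$
\sum_a|W^a|^2=|du|^2,\qquad \sum_aW^a\otimes W^a=\sigma_u.
$$
Summing \eqref{Rotate} over $a$ and using \eqref{Conformal} yields
\begin{equation}\label{Average}
\sum_{a=1}^{n+1}\left(Q_u[JW^a]+(n-2)\|JW^a\|^2\right)=-2\int_{\Sph^n}\cC(\sigma_u,\sigma_u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm}]
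A constant map has $Q_u[W]=\|\nabla W\|^2$, and so has index zero. A map as in Case (2) is harmonic and has index $2m+2=n+1$, by Proposition \ref{IndexProp} with $k=m$ and $d=1$. The three cases are therefore mutually exclusive. It remains to show that a non-constant $u$ with $\Ind(u)\leq n+1$ is as in Case (2).

For such a map, $\mathcal T$ is the sum of all the negative eigenspaces of $-\cL_u$. Consequently, every section $W$ satisfies
$$
Q_u[W]+(n-2)\|W\|^2\geq0,
$$
with equality only if $W\in\mathcal T$. Each summand on the left of \eqref{Average} is then non-negative, whereas the right side is non-positive. All of these quantities must vanish. Since $h$ has positive Calabi curvature, we conclude that
$$
\sigma_u=0\qquad\text{and}\qquad J\mathcal T\subset\mathcal T.
$$

By Lemma \ref{HoloLem} below, $n=2k+1$ and, after an isometry of $\Sph^n$, we have $u=\phi\circ\pi$. Here $\phi:\CP^k\to\CP^m$ is holomorphic of some degree $d\geq1$, and $k\leq m$. Proposition \ref{IndexProp} now gives
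$$
2(k+1)=n+1\geq\Ind(u)\geq2(m+1)d.
$$
This forces $k=m$ and $d=1$. Hence $\phi$ is given by $m+1$ linear forms with no common zero in $\Cpx^{m+1}\setminus\{0\}$. That is, $\phi\in\mathrm{PGL}(m+1,\Cpx)$.
\end{proof}

Corollary \ref{SphereCor} is the case $m=1$, by the uniformization theorem.

In the proof above and in what follows, the \emph{degree} of a holomorphic map $\phi:\CP^k\to\CP^m$ is the integer $d$ with $\phi^*\cO(1)=\cO(d)$. It is positive when $\phi$ is non-constant.

\begin{lem}\label{HoloLem}
For $n\geq3$, suppose $u:\Sph^n\to\CP^m$ is a non-constant harmonic map with $\sigma_u=0$ and $J\mathcal T\subset\mathcal T$. Then $n=2k+1$ for some $1\leq k\leq m$, and $u=\phi\circ\pi\circ O$, where $O$ is an isometry of $\Sph^n$ and $\phi:\CP^k\to\CP^m$ is holomorphic.
\end{lem}
\begin{proof}
The map $V\mapsto du(V^\top)$ is a linear isomorphism from $\Real^{n+1}$ onto $\mathcal T$. Under it, $J$ corresponds to a linear map $L:\Real^{n+1}\to\Real^{n+1}$ with $L^2=-I$. In particular $n=2k+1$ with $k\geq1$. By homogeneity, the cone $U$ satisfies
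$$
dU(LV)=J\,dU(V)
$$
at every point of $\Real^{n+1}\setminus\{0\}$ and for every $V$. So $U$ is holomorphic for the complex structure $L$.

As $dU_x(x)=0$, we also have $dU_x(Lx)=0$. Thus $U$ is constant on each punctured complex line through the origin. It descends to a non-constant holomorphic map $\phi$ from the projective space of $(\Real^{n+1},L)$, which is a copy of $\CP^k$, to $\CP^m$. Let $d\geq1$ be its degree and let $\omega$ be a K\"ahler form representing $c_1(\cO(1))$. Then
$$
\int_{\CP^k}\phi^*\omega^k=d^k>0.
$$
It follows that $k\leq m$ and that $\phi$ is an immersion on a non-empty open set $\Omega\subset\CP^k$.

It remains to check that $L$ is orthogonal. For a functional $\xi:\Real^{n+1}\to\Cpx$ that is complex linear with respect to $L$, set
$$
\beta(\xi)=\sum_{a=1}^{n+1}\xi(E_a)^2.
$$
Suppose $\xi(x)=0$ for some $x\in\Sph^n$ with $[x]\in\Omega$. The kernel of $dU_x$ is the complex line through $x$. Hence $\xi=\theta\circ dU_x$ for a complex linear functional $\theta$ on $T_{u(x)}\CP^m$, and
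$$
\beta(\xi)=\sum_a\theta(W^a(x))^2=(\theta\otimes\theta)(\sigma_u(x))=0.
$$
The hyperplanes of $\CP^k$ that meet $\Omega$ form a non-empty open subset of the dual projective space. So the polynomial $\beta$ vanishes on a non-empty open set, and therefore vanishes identically.

For any $V\in\Real^{n+1}$, the functional $\xi(y)=V\cdot y-i\,V\cdot Ly$ is complex linear, and
$$
0=\mathrm{Re}\,\beta(\xi)=|V|^2-|L^tV|^2.
$$
This shows that $L$ is orthogonal. An element of $\mathrm O(n+1)$ then identifies $(\Real^{n+1},L)$ with the standard $\Cpx^{k+1}$, which completes the proof.
\end{proof}

\section{Holomorphic sections and the Morse index}\label{IndexSec}
Here we study the index of maps that factor holomorphically through the Hopf fibration. Nothing in this section depends on the previous one.

\begin{prop}\label{IndexProp}
For $k\geq1$, let $\phi:\CP^k\to\CP^m$ be holomorphic of degree $d\geq1$. Then $u=\phi\circ\pi:\Sph^{2k+1}\to\CP^m$ is harmonic and
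$$
\Ind(u)\geq2(m+1)d.
$$
Equality holds if and only if $k=1$ or $d=1$.
\end{prop}

The cone $U$ over such a map is holomorphic on $\Cpx^{k+1}\setminus\{0\}$. In particular $U$ and $u$ are harmonic, $\sigma_u=0$, and $\cL_u$ is complex linear.

As $u$ is constant on the Hopf circles, we may say that a section $W$ has \emph{weight} $\ell\in\mathbb Z$ if
$$
W(e^{it}z)=e^{i\ell t}W(z)\qquad\text{for all } t\in\Real,\ z\in\Sph^{2k+1}.
$$
The circle action commutes with $\cL_u$. Hence each eigenspace is spanned by eigensections that have a weight, and $\cL_u$ preserves the sections of each weight.

Let $\mathcal H_\ell$ be the space of sections $W$ of weight $\ell$ whose extension $W_\ell$ is a holomorphic section of $U^*T\CP^m$. Equivalently,
$$
\mathcal H_\ell=H^0\big(\CP^k,\phi^*T\CP^m\otimes\cO(\ell)\big).
$$
Pulling back the Euler sequence gives
$$
0\to\cO(\ell)\to\cO(d+\ell)^{\oplus(m+1)}\to\phi^*T\CP^m\otimes\cO(\ell)\to0.
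$$
If $-2k<\ell<0$, then $H^0(\CP^k,\cO(\ell))=H^1(\CP^k,\cO(\ell))=0$. Note that for $k=1$ the only such $\ell$ is $-1$. It follows that
\begin{equation}\label{Euler}
\mathcal H_\ell\cong H^0\big(\CP^k,\cO(d+\ell)\big)^{\oplus(m+1)}\qquad\text{for }-2k<\ell<0.
\end{equation}

The proof of Proposition \ref{IndexProp} rests on the next lemma.

\begin{lem}\label{WeightLem}
Let $u$ be as in Proposition \ref{IndexProp} and let $W$ be a section of weight $\ell$.
\begin{enumerate}
\item One has $Q_u[W]\geq\big((\ell+k)^2-k^2\big)\|W\|^2$, with equality if and only if $W\in\mathcal H_\ell$. The non-zero elements of $\mathcal H_\ell$ are eigensections of $-\cL_u$ with eigenvalue $(\ell+k)^2-k^2$.
\item Suppose $W$ is an eigensection of $-\cL_u$ with eigenvalue $\mu^2-k^2$, where $\mu>|\ell+k|$. Then there is an eigensection of weight $\ell+1$ whose eigenvalue is at most $(\mu-1)^2-k^2$.
\end{enumerate}
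\end{lem}
\begin{proof}
Let $z_j=x_j+iy_j$ be the coordinates on $\Cpx^{k+1}$, and write
$$
U_j=\frac{\partial U}{\partial x_j},\qquad
\nabla_j=\tfrac12(\nabla_{x_j}-J\nabla_{y_j}),\qquad
\nabla_{\bar j}=\tfrac12(\nabla_{x_j}+J\nabla_{y_j}).
$$
Since $\partial U/\partial y_j=JU_j$, the definition of $\Theta$ and the $J$-invariance of $R$ give
\begin{equation}\label{Commute}
[\nabla_j,\nabla_{\bar p}]=\Theta(U_j,U_p),\qquad[\nabla_{\bar j},\nabla_{\bar p}]=0.
\end{equation}
As $\sigma_U=0$, formula \eqref{Jacobi} becomes
\begin{equation}\label{Dbar}
\cL_U=2\sum_j\left(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j+\Theta(U_j,U_j)\right)=4\sum_j\nabla_j\nabla_{\bar j}.
\end{equation}
The map $U$ is constant on complex lines through the origin, so covariant derivatives along these lines are ordinary derivatives. For $W$ of weight $\ell$ this implies
\begin{equation}\label{Radial}
\sum_j\bar z_j\nabla_{\bar j}W_\gamma=\tfrac12(\gamma-\ell)W_\gamma.
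\end{equation}

To prove (1), take $\gamma=\ell$ and set $f_j=(\nabla_{\bar j}W_\ell,W_\ell)$. These functions are homogeneous of degree $2\ell-1$, and $\sum_j\bar z_jf_j=0$ by \eqref{Radial}. Applying the divergence theorem on a spherical shell gives
$$
\int_{\Sph^{2k+1}}\sum_j\frac{\partial f_j}{\partial z_j}=(\ell+k)\int_{\Sph^{2k+1}}\sum_j\bar z_jf_j=0.
$$
On the other hand,
$$
\frac{\partial f_j}{\partial z_j}=(\nabla_j\nabla_{\bar j}W_\ell,W_\ell)+|\nabla_{\bar j}W_\ell|^2.
$$
Together with \eqref{Cone} and \eqref{Dbar}, these identities show that
$$
Q_u[W]=\ell(\ell+2k)\|W\|^2+4\int_{\Sph^{2k+1}}\sum_j|\nabla_{\bar j}W_\ell|^2.
$$
As $\ell(\ell+2k)=(\ell+k)^2-k^2$, this gives the inequality and its case of equality. The last claim in (1) follows directly from \eqref{Cone} and \eqref{Dbar}.

To prove (2), take $\gamma=\mu-k$. Then $\gamma(\gamma+2k)=\mu^2-k^2$, and so $\cL_UW_\gamma=0$ by \eqref{Cone}. Set $\eta_j=\nabla_{\bar j}W_\gamma$. These sections are homogeneous of degree $\gamma-1$ and have weight $\ell+1$. Since $\gamma\neq\ell$, \eqref{Radial} shows that they are not all zero. By \eqref{Commute} and \eqref{Dbar},
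$$
\nabla_{\bar j}\eta_p=\nabla_{\bar p}\eta_j,\qquad\sum_j\nabla_j\eta_j=0.
$$
Therefore,
$$
\cL_U\eta_p=4\sum_j\nabla_j\nabla_{\bar p}\eta_j=4\sum_j\Theta(U_j,U_p)\eta_j.
$$
With $\tau=\sum_jU_j\otimes\eta_j$, we obtain
$$
\sum_p(\cL_U\eta_p,\eta_p)=4\,\cC(\tau,\tau)\geq0.
$$
Integrating this over the sphere and using \eqref{Cone} with exponent $\gamma-1$ gives
$$
\sum_pQ_u[\eta_p]\leq(\gamma-1)(\gamma-1+2k)\sum_p\|\eta_p\|^2=\big((\mu-1)^2-k^2\big)\sum_p\|\eta_p\|^2.
$$
So some non-zero section of weight $\ell+1$ has Rayleigh quotient at most $(\mu-1)^2-k^2$. The lowest eigenvalue of $-\cL_u$ on sections of that weight satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{IndexProp}]
By Lemma \ref{WeightLem}(1), $\mathcal H_{-1}$ lies in the eigenspace of $-\cL_u$ with eigenvalue $1-2k<0$. By \eqref{Euler},
$$
\Ind(u)\geq\dim_\Real\mathcal H_{-1}=2(m+1)\binom{k+d-1}{k}\geq2(m+1)d.
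$$
The last inequality is an equality exactly when $k=1$ or $d=1$. It remains to show that, in these two cases, every eigensection with negative eigenvalue belongs to $\mathcal H_{-1}$. What we use about these cases is that
\begin{equation}\label{Vanish}
\mathcal H_\ell=0\qquad\text{for }-2k<\ell<-1.
\end{equation}
This is vacuous when $k=1$, and follows from \eqref{Euler} when $d=1$.

By Lemma \ref{WeightLem}(1), an eigensection of weight $\ell$ can have a negative eigenvalue only if $-2k<\ell<0$. Suppose that some such eigensection, $W$, is not in $\mathcal H_{-1}$, and choose one for which $\ell$ is as large as possible. By \eqref{Vanish}, $W\notin\mathcal H_\ell$. Hence, by Lemma \ref{WeightLem}(1), its eigenvalue is $\mu^2-k^2$ with
$$
|\ell+k|<\mu<k.
$$
In particular $\mu>0$, and so
\begin{equation}\label{MuBound}
|\mu-1|<\max\{1,k-1\}\leq k.
\end{equation}

Lemma \ref{WeightLem}(2) provides an eigensection $W'$ of weight $\ell+1$ with eigenvalue at most $(\mu-1)^2-k^2$. This number is negative by \eqref{MuBound}. The choice of $\ell$ then forces $W'\in\mathcal H_{-1}$. Thus $\ell=-2$, and $W'$ has eigenvalue $(k-1)^2-k^2$, so that
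$$
k-1\leq|\mu-1|.
$$
However, $\ell=-2>-2k$ means that $k\geq2$, and then \eqref{MuBound} gives $|\mu-1|<k-1$. This contradiction shows that $\Ind(u)=\dim_\Real\mathcal H_{-1}=2(m+1)d$.
\end{proof}

\end{document}
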